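\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}

\title{A note on the uniqueness of the center of mass\\
in non-commutative theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a rational non-commutative two-torus, the $U(N)$ gauge theory of $N$
D-branes is known to split into a free center of mass and an internal
theory. We determine which modes of the classical theory can decouple
on a torus of any dimension $d\ge2$, for any real $\theta$, when
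non-linear and non-local field redefinitions are admitted. Only the
modes in the center of the algebra can be made free. The remainder is
indivisible: a sector with closed equations of motion, free or
interacting, contains either none or all of the internal waves. In
particular, for $N\ge2$ and non-integral $\theta$, no Seiberg-Witten map
or Wilson line dressing splits off a $U(1)$ or an $SU(N)$ theory. For
scalar modes that are almost central we bound the failure of decoupling
at any energy.
\end{abstract}

\section{Introduction}

At low energies, $N$ coincident D-branes are governed by a $U(N)$
Yang-Mills theory whose adjoint scalars record their transversal
positions. All interactions are commutators. The traces of the fields
therefore form a free $U(1)$ theory, the center of mass, while the
relative motion is an $SU(N)$ theory that knows nothing about it.

A $B$-field along the branes replaces products by $*$-products
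\cite{CDS,DH,SW}. The matrix trace of a $*$-commutator need not vanish,
and so $U(1)$ and $SU(N)$ now interact \cite{Armoni}. Helling
\cite{Helling} showed that on a two-torus with $\theta=p/q$ a smaller
center of mass survives: the traces of the Fourier modes whose labels
are multiples of $q$. These free photons also appear in \cite{AGB1}, and
the center of the algebra in which they live is described for all
$\theta$ in \cite{KW}. Two matters were left open in \cite{Helling}: the
extension beyond rational $\theta$, and the relation to the $SU(N)$
theory obtained from the Seiberg-Witten map.

Behind the second there is a more general question. The split of
\cite{Helling} is linear in the fields, but nothing forces the center of
mass to be linear. Could better variables decouple more? Inspecting the
cubic vertex does not decide this. Three massless waves are in resonance
only if their momenta are parallel, and there the coupling to the trace
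vanishes. Terms that are not resonant can be absorbed by a non-local
change of variables, as in the theory of normal forms \cite{Arnold}.

Candidates for such variables exist. Non-commutative $SU(N)$ fields are
defined by the Seiberg-Witten map in \cite{JSSW} and by open Wilson
lines in \cite{CD}. In the opposite direction, \cite{BBG} shows that the
non-commutative deformation cannot be removed altogether by
redefinitions that are local at each order in $\theta$. Such an
expansion cannot tell rational from irrational $\theta$. On the Moyal
plane, tree amplitudes with a $U(1)$ leg do not vanish \cite{HHJ}, which
is the usual argument against decoupling there. A wrapped brane,
however, has no $S$-matrix. We know of no earlier determination of all
the sets of modes that can decouple.

We give one here for the classical theory around its trivial vacuum.
Section 2 sets up the linear split for all $\theta$, which is elementary
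given \cite{KW,Helling}. Section 3 adapts known plane wave solutions to
the torus. The new results are in section 4. Theorem \ref{free} says
that no choice of variables makes any further mode free. Theorem
\ref{main} says that the internal theory cannot be divided even into
interacting parts. Using resonant terms as obstructions is a classical
idea; for wave systems see in particular \cite{ZS}.

\section{The non-commutative $U(1)_{CM}$ for arbitrary $\theta$}

Let $\Gamma\subset\RR^d\subset\RR^9$ be the momentum lattice of a flat
torus of dimension $d\ge2$, and let $\theta$ be a real antisymmetric
bilinear form on $\Gamma$. Fields are series $f=\sum_m f_me_m$ with
rapidly decreasing coefficients in the $N\times N$ matrices $M_N$, where
\begin{equation*}
 e_m*e_n=e^{i\pi\theta(m,n)}e_{m+n},\qquad e_m^\dagger=e_{-m},\qquad
 \partial_Ie_m=im_Ie_m .
\end{equation*}
We combine gauge fields and scalars into Hermitian fields $A_I$,
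$I=1,\ldots,9$. (The proofs work with nine replaced by any number that
is at least $\max(d,3)$.) All commutators are $*$-commutators,
$D_I=\partial_I+i[A_I,\cdot\,]$ and
$F_{IJ}=\partial_IA_J-\partial_JA_I+i[A_I,A_J]$. In the gauge $A_0=0$
the bosonic equations of motion and Gauss' law read
\begin{equation}\label{eom}
 \dot A_I=E_I,\qquad \dot E_I=D_JF_{JI},\qquad D_IE_I=0 .
\end{equation}
We write $s=(A,E)$ for Cauchy data, $\dot s=\xi(s)$ for the first two
equations, and $\cP_m$ for the complexified space of data of momentum
$m$.

Define
\begin{equation*}
 \Lambda=\{m\in\Gamma:\theta(m,\Gamma)\subset\ZZ\},\qquad
 \tilde f=\sum_{m\in\Lambda}\frac{\tr f_m}N\,\ID\,e_m,\qquad
 \hat f=f-\tilde f .
\end{equation*}
The Fourier coefficients of $\hat f$ range over
\begin{equation*}
 \g_m=\mathfrak{sl}_N\quad(m\in\Lambda),\qquad
 \g_m=M_N\quad(m\notin\Lambda).
\end{equation*}
For $m\in\Lambda$ the element $e_m$ is central. Moreover
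\begin{equation*}
 \tr[Te_n,T'e_{m-n}]=2i\sin\big(\pi\theta(n,m)\big)\tr(TT')\,e_m
\end{equation*}
vanishes for such $m$. Hence $[\tilde f,g]=0$ and
$\widetilde{[f,g]}=0$, and (\ref{eom}) separates into free equations for
$\tilde s$ and equations of the original form for $\hat s$. For $d=2$
and $\theta=p/q$ in lowest terms, $\Lambda=q\Gamma$ and this is the
split of \cite{Helling}. For $d=2$ and irrational $\theta$,
$\Lambda=\{0\}$ and only the rigid motion and the abelian Wilson lines
are left.

It was suggested in \cite{Helling}, with credit to P.~Schupp, that the
internal fields should be a suitable closure of the span of the
commutators. The smooth topology does this for every $\theta$. The map
$f\mapsto\tilde f$ is continuous, so the closure contains only internal
fields. It contains all of them, because
$[e_n,Te_{m-n}]=2i\sin(\pi\theta(n,m))Te_m$ and $[Te_m,T']=[T,T']e_m$
span $\g_me_m$. The small denominators familiar from \cite{Connes}
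affect only the question whether finite sums suffice.

We need names for the physical modes at the vacuum. For $m\ne0$, let
$m^\perp\subset\CC^9$ be the space of transversal polarizations. The
\emph{waves} of momentum $m$ are the data
\begin{equation*}
 \cW_m=\{(v,-i|m|v)\,e_m:\ v\in M_N\otimes m^\perp\}\subset\cP_m ,
\end{equation*}
which evolve as $e^{-i|m|t}$. We identify a wave with $v$ and call it
\emph{internal} if $v\in\g_m\otimes m^\perp$. Besides the waves and
their conjugates there are the \emph{constant modes} $\cP_0$, which are
internal if they are traceless. The longitudinal modes are pure gauge or
are excluded by the linearized Gauss law.

Finally, call two non-zero momenta a \emph{generic pair} if they are
neither parallel nor of equal length. There are enough such pairs:
\begin{itemize}
\item[(G)] Given $m,n\neq0$, there are arbitrarily long $n'\in\Gamma$
that form a generic pair with both, such that $\theta(n',m)\notin\ZZ$ if
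$m\notin\Lambda$ and $\theta(n',n)\notin\ZZ$ if $n\notin\Lambda$.
\end{itemize}
Indeed, we have to avoid two lines and a bounded set, which have density
zero in $\Gamma$, and at most two proper subgroups. The union of these
has density at most $3/4$ if both have index two, and at most
$1/2+1/3$ otherwise.

\section{The mass shift in a plane wave}

A change of variables can alter the shape of an oscillation but not its
frequency. We therefore compute how frequencies respond to an exact
background $s(t)$ of small amplitude $a$. With $\mu=0,\ldots,9$ and
signature $(-,+,\ldots,+)$, a fluctuation $\chi_\mu=\delta A_\mu$ obeys
\begin{equation}\label{lin}
 D^\mu D_\mu\chi_\nu-D_\nu D^\mu\chi_\mu-2i[F_{\mu\nu},\chi^\mu]=0 .
\end{equation}
When $\chi_0=0$ we also write $\chi$ for the data $(\chi_I,\dot\chi_I)$.
Fluctuations may be complex. We need three families of them.

\paragraph{Constant backgrounds.}
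Let $A_I=az_I$ and $E=0$, where $z_I=c_IZ$, $c\in\RR^9$, and $Z$ is a
Hermitian matrix with eigenvalues $\zeta_j$. Let $T_{jl}$ be the matrix
units in its eigenbasis. On $T_{jl}e_m$ the operator $D_I$ acts as
$iq_I$, and so we have the solutions
\begin{equation}\label{const}
 \chi_I=w_IT_{jl}e_m\,e^{\mp i|q|t},\qquad
 q=m+a(\zeta_j-\zeta_l)c,\qquad w\cdot q=0 .
\end{equation}
For $m\ne0$ we expand $|q|$ in $a$ and take linear combinations. Every
$v\in\cW_m$ then extends to a solution
\begin{equation}\label{shift1}
 \chi=e^{-i|m|t}\Big(v+a\Big(v'-\frac{it}{|m|}[m\cdot z,v]\Big)\Big)
 +O(a^2)
\end{equation}
with a time independent $v'\in\cP_m$.

\paragraph{Waves in a plane wave.}
Let $n\in\Gamma$ be non-zero, $k^\mu=(|n|,n)$ and $\phi=k\cdot x$, so
that $e^{i\phi}$ stands for $e^{-i|n|t}e_n$. Take $\epsilon\in n^\perp$
with $\epsilon\cdot\bar\epsilon=1$ and a Hermitian matrix $S$ with
eigenvalues $\sigma_j$. Then
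\begin{equation}\label{wave}
 A_I=aS\,(\epsilon_Ie^{i\phi}+\bar\epsilon_Ie^{-i\phi})
\end{equation}
solves (\ref{eom}) exactly, as all commutators vanish. Its fluctuations
are of Volkov's type \cite{Volkov}. They were found for non-commutative
QED, together with the effective mass, in \cite{AGB2}, and for ordinary
gluons they can be found in \cite{ACMN}. We derive the form that we
need.

Let $m,n$ be a generic pair, $p^\mu=(\Omega,m)$ and
$\delta=\pi\theta(n,m)$. Consider $T_{jl}e^{ip\cdot x}g(\phi)$, with
$T_{jl}$ now referring to the eigenbasis of $S$, with $g$ periodic, and
with ordinary products of functions. On such a field $[A_\mu,\cdot\,]$
acts as ordinary multiplication by
\begin{equation*}
 b_\mu(\phi)=a\big(\beta\epsilon_\mu e^{i\phi}
 +\bar\beta\bar\epsilon_\mu e^{-i\phi}\big),\qquad
 \beta=\sigma_je^{i\delta}-\sigma_le^{-i\delta},
\end{equation*}
and $[F_{\mu\nu},\cdot\,]$ as $k_\mu b'_\nu-k_\nu b'_\mu$. The mean
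value of $b^2$ is $2a^2|\beta|^2$. If we choose
\begin{equation}\label{mass}
 \Omega=\sqrt{|m|^2+2a^2|\beta|^2},
\end{equation}
then $k\cdot p<0$, and there is a periodic function $h$ of mean zero
with $h'=-(p+b)^2/(2k\cdot p)$. The vector $P=p+b+kh'$ obeys $P^2=0$ and
$k\cdot P=k\cdot p$. For constant $w$ with $k\cdot w=0$, put
\begin{equation}\label{volkov}
 \chi_\mu=\Big(w_\mu-k_\mu\frac{w\cdot P}{k\cdot p}\Big)\psi,\qquad
 \psi=T_{jl}\,e^{ip\cdot x+ih(\phi)} .
\end{equation}
We have $D_\mu\psi=iP_\mu\psi$ and $D^\mu D_\mu\psi=0$. It follows that
$D^\mu\chi_\mu=0$ and
\begin{equation*}
 D^\mu D_\mu\chi_\nu=-2ik_\nu(w\cdot b')\psi=2i[F_{\mu\nu},\chi^\mu],
\end{equation*}
so (\ref{volkov}) solves (\ref{lin}). It is $e^{ip\cdot x}$ times a
power series in $ae^{i\phi}$ and $ae^{-i\phi}$, convergent for small
$a$.

To reach temporal gauge we subtract $D_\mu\lambda$ with
$\dot\lambda=\chi_0$. We obtain $\lambda$ by dividing the harmonic
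$e^{ir\phi}$ of $\chi_0$ by $-i(\Omega+r|n|)$. For small $a$ this
preserves the form just described, unless $|m|=r|n|$ for an integer
$r\ge2$. In that case we integrate the single harmonic $e^{-ir\phi}$
from $t=0$ instead. This affects only terms that are $O(a^3)$, or are of
order $a^2$ and have momentum $m-2n$.

At $a=0$ the polarizations in (\ref{volkov}) fill the space orthogonal
to $k$ and $p$. It does not contain $p$, so the gauge transformation
maps it onto $m^\perp$. We now expand (\ref{mass}) and take linear
combinations. Every $v\in\cW_m$ extends to a solution
\begin{equation}\label{shift2}
 \chi=e^{-i|m|t}\Big(v+a\sum_\pm v_\pm e^{\mp i|n|t}
 +a^2\Big(v'-\frac{it}{|m|}C_Sv\Big)\Big)+\ldots
\end{equation}
with time independent $v_\pm\in\cP_{m\pm n}$ and $v'\in\cP_m$. The
omitted terms are $O(a^3)$, or are of order $a^2$ and have momentum
$m\pm2n$. The operator $C_S$ has the eigenvalues $|\beta|^2$ and acts
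only on the matrix factor:
\begin{equation}\label{C}
 C_ST=S^2T+TS^2-2\cos(2\delta)\,STS .
\end{equation}
It depends on neither of the two polarizations.

\paragraph{Constant modes in a plane wave.}
In (\ref{wave}) take $\epsilon$ real, and let $w\in\RR^9$ be orthogonal
to $n$ and $\epsilon$. For $\chi_I=w_I\psi$, with the momenta of $\psi$
in $\ZZ n$, equation (\ref{lin}) becomes
$\ddot\psi=\partial_I\partial_I\psi-4a^2\cos^2\!\phi\,\ad_S^2\psi$. For
a matrix $Z$ put $Z'=\ad_S^2Z$. There are solutions
$\psi=\psi_0+a^2\psi_2+\ldots$ with
\begin{equation}\label{shift3}
 \psi_0=Z,\quad \langle\psi_2\rangle=-t^2Z'
 \qquad\hbox{and}\qquad
 \psi_0=tZ,\quad \langle\psi_2\rangle=-\tfrac13t^3Z' ,
\end{equation}
where $\langle\cdot\rangle$ is the component of momentum zero.

\paragraph{Gauss' law.}
We shall differentiate identities that hold only on data obeying Gauss'
law. This set is singular at the vacuum, so the step needs a
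justification. We claim that if a smooth function $R(s)$ vanishes on
these data near the vacuum, then, for small $a$,
\begin{equation}\label{tangent}
 dR_{s(t)}\,\chi(t)=0
\end{equation}
for all three families.

Gauss' law is quadratic, with quadratic part $i[A_I,E_I]$. It is
therefore enough to write $\chi(t)$ as a complex linear combination of
Hermitian data $(\delta A,\delta E)$ that obey the linearized law
\begin{equation*}
 D_I\delta E_I+i[\delta A_I,E_I]=0
\end{equation*}
and have $[\delta A_I,\delta E_I]=0$. The whole straight line through
$s(t)$ in such a direction obeys Gauss' law. In the first and third
family we can use the Hermitian and anti-Hermitian parts of $(\chi_I,0)$
and $(0,\dot\chi_I)$.

In the second family, choose two linearly independent $u\in\RR^d$ with
$u\cdot n\ne0$ and $u\cdot m/u\cdot n\notin\ZZ$. On $T_{jl}e_mg(\phi)$,
the operator $u\cdot D$ acts as
$iu\cdot m+(u\cdot n)\partial_\phi+iu\cdot b$. Conjugation by a periodic
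phase removes the last term, so this operator is invertible. Write
$\chi_I$ as a sum of terms $w_If$, with each real $w$ orthogonal to one
of the two $u$. Supplement each term by $\delta E_I=u_If'$, where $f'$
solves $u\cdot Df'=-i[f,w\cdot E]$. These pieces obey the linearized
law, and so does what is left of $\chi$, which has $\delta A=0$. Since
$w\cdot u=0$, their Hermitian and anti-Hermitian parts have the required
property. This proves (\ref{tangent}). All pieces are smooth in $a$, and
their Taylor coefficients have finitely many Fourier modes, so the
argument also applies order by order to formal power series $R$.

\section{The decoupled sectors}

We first ask which modes can be made free. Call a smooth function $O(s)$
near the vacuum, with values in some $\CC^r$, a \emph{free observable}
if there is a constant matrix $M$ with $dO_s\,\xi(s)=MO(s)$ on all data
obeying Gauss' law. A Fourier coefficient of a free field, together with
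its time derivative, is an example. We do not ask for locality,
translation covariance or gauge invariance.

\begin{theorem}\label{free}
For all $N$ and $\theta$, the linear part $dO_0$ of a free observable
vanishes on the internal waves, their conjugates and the internal
constant modes.
\end{theorem}

The Fourier coefficients of $\tilde s$ are free observables, so the
split of section 2 is optimal.

For the proof, note that $y(t)=dO_{s(t)}\chi(t)$ obeys $\dot y=My$, by
(\ref{tangent}). Take (\ref{const}) with $\zeta_j\neq\zeta_l$ and a
fixed real $w$ orthogonal to $m$. Choose $c=m$ if $m\ne0$, and a
non-zero $c$ orthogonal to $w$ if $m=0$. Then $y$ vanishes unless
$\mp i|q|$ is an eigenvalue of $M$, which is not the case for small
$a\ne0$. Combining the two signs, $dO_s$ annihilates $(wT_{jl}e_m,0)$
and $(0,wT_{jl}e_m)$. By continuity so does $dO_0$. The off-diagonal
matrix units of all orthonormal bases span $\mathfrak{sl}_N$, so this
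settles the traceless modes.

For $m\notin\Lambda$, use (G) to pick $n$ with $|n|>|m|$ and
$\theta(n,m)\notin\ZZ$, and take $S=\ID$ in (\ref{wave}). Then
$|\beta|^2=4\sin^2\delta>0$. The temporal gauge form of (\ref{volkov})
gives
\begin{equation*}
 e^{2\pi M/|n|}\,y(0)=y(2\pi/|n|)=e^{-2\pi i\Omega/|n|}\,y(0).
\end{equation*}
By (\ref{mass}), the factor on the right is not an eigenvalue of the
matrix on the left for small $a\ne0$. Hence $y(0)=0$, and $a\to0$ shows
that $dO_0$ vanishes on $\cW_m$. The conjugate waves follow by applying
this to $\bar O$. Theorem \ref{free} is proved.

\bigskip

A decoupled sector need not be free. One might hope to split the theory
into an interacting $U(1)$ theory and some version of $SU(N)$. So let
\begin{equation*}
 y=\Phi(s)=Ls+\tfrac12\Phi_2(s,s)+\tfrac16\Phi_3(s,s,s)+\ldots
\end{equation*}
be a set of new real fields, whose complexified modes of momentum
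$m\in\Gamma$ form a space $\cQ_m$. Let
\begin{equation*}
 \dot y=\eta(y)=\eta_1y+\tfrac12\eta_2(y,y)+\tfrac16\eta_3(y,y,y)+\ldots
\end{equation*}
be their proposed equation of motion. The coefficients are real,
symmetric multilinear maps that conserve momentum. Their dependence on
the momenta and on $\theta$ is arbitrary, and the series need not
converge. We call $(\Phi,\eta)$ a \emph{decoupled sector} if
\begin{equation}\label{closed}
 d\Phi_s\,\xi(s)=\eta(\Phi(s))
\end{equation}
holds through third order on data obeying Gauss' law,\footnote{That is,
through third order in the parameters of any smooth family of such data
that starts at the vacuum and whose Taylor coefficients have finitely
many Fourier modes.} and if
\begin{itemize}
\item[(a)] $\eta_1^2(\eta_1^2+|m|^2)=0$ on $\cQ_m$ for $m\ne0$, and
$\eta_1^2=0$ on $\cQ_0$;
\item[(b)] every $y\in\cQ_0$ with $\eta_1y=0$ equals $L(z,0)$ for some
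constant matrices $z_I$.
\end{itemize}
Condition (a) says that the linear modes are those of massless fields,
possibly with gauge modes. Condition (b) says that the sector has no
static parameters other than constant values of the original fields. It
prevents us from closing the equations by adjoining the intensities of
the discarded waves as new variables. Both conditions hold automatically
if $L$ is a projection that commutes with the linearized evolution and
$\eta_1$ is the restriction of that evolution. Examples are the
projections on the trace and on the traceless part. We do not require
the remaining fields to be independent of $y$.

\begin{theorem}\label{main}
For all $N$ and $\theta$, a decoupled sector has one of the following
properties.
\begin{itemize}
\item[(i)] It contains only center of mass modes: $L$ vanishes on all
internal waves and all internal constant modes.
\item[(ii)] It contains every internal wave: for all $m\neq0$ and
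$v\in\cW_m$, $Lv=0$ implies $\hat v=0$.
\end{itemize}
\end{theorem}

The two cases are realized by $\Phi(s)=\tilde s$ and $\Phi(s)=\hat s$.

For the proof we carry the solutions of section 3 over to the new
variables. Write
\begin{equation*}
 \Phi(s(t))=aY_1+a^2Y_2+\ldots,\qquad
 d\Phi_{s(t)}\chi(t)=y_0+ay_1+a^2y_2+\ldots
\end{equation*}
By (\ref{closed}) and (\ref{tangent}), $\dot y_0=\eta_1y_0$ and
\begin{align}
 \dot y_1-\eta_1y_1&=\eta_2(Y_1,y_0),\label{y1}\\
 \dot y_2-\eta_1y_2&=\eta_2(Y_1,y_1)+\eta_2(Y_2,y_0)
 +\tfrac12\eta_3(Y_1,Y_1,y_0).\label{y2}
\end{align}
Fix $m\neq0$. Let $\Pi$ project first on $\cQ_m$ and then on the
eigenspace of $\eta_1$ with eigenvalue $-i|m|$. By (a) this spectral
projection exists, and $\Pi\eta_1=-i|m|\Pi$. The equation for $y_0$
gives $\Pi L=L$ on $\cW_m$.

The operator $\Pi(\partial_t-\eta_1)$ annihilates any constant vector
times $e^{-i|m|t}$. For (\ref{shift1}) and (\ref{shift2}), the
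contributions of $\Phi_2$ and $\Phi_3$ at momentum $m$ are of this form,
and only the terms linear in $t$ survive. Thus (\ref{shift1}) and
(\ref{y1}) give
\begin{equation}\label{key1}
 -\frac i{|m|}L[m\cdot z,v]=\Pi\,\eta_2\big(L(z,0),Lv\big),
\end{equation}
first for $z=cZ$ and then, by linearity, for all constant $z$. Likewise
(\ref{shift2}) and (\ref{y2}) give
\begin{equation}\label{key2}
 -\frac i{|m|}e^{-i|m|t}LC_Sv=
 \Pi\big(\eta_2(Y_1,y_1)+\eta_2(Y_2,y_0)
 +\tfrac12\eta_3(Y_1,Y_1,y_0)\big).
\end{equation}
We use these identities to study the discarded waves,
$K_m=\cW_m\cap\ker L$.

\paragraph{Step 1: The mass shift preserves $K_m$.}
Let $v\in K_m$ and let $m,n$ be a generic pair. Then $y_0=0$, and
(\ref{y1}) says $\dot y_1=\eta_1y_1$. But $y_1$ consists of terms with
momentum $m\pm n$ and frequency $|m|\pm|n|$. For a generic pair this
frequency is not zero, and its modulus is not $|m\pm n|$. So (a) forces
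$y_1=0$, and (\ref{key2}) gives $C_SK_m\subset K_m$. Since (\ref{C}) is
polynomial in $S$, this extends from Hermitian to all complex $S$.

\paragraph{Step 2: All colors are discarded together.}
Suppose $\g_m\ne0$. We claim that $K_m$ is preserved by
\begin{equation}\label{rankone}
 T\mapsto STS=\tr(ST)\,S
\end{equation}
for every $S\in\g_m$ of rank one. If $m\in\Lambda$, then $S^2=0$ and
this map is $-\frac12C_S$. If $m\notin\Lambda$, choose $n$ by (G) with
$\cos2\delta\neq1$. The term of $C_{S+x\ID}$ linear in $x$ is
$2(1-\cos2\delta)J_S$, where $J_ST=ST+TS$. So all $J_S$ preserve $K_m$,
and (\ref{rankone}) is $\frac12(J_S^2-J_{S^2})$.

Let $V_m$ be the space of those $w\in m^\perp$ for which
$\g_m\otimes w\subset K_m$. Take $v\in K_m$ and $S\in\g_m$ of rank one,
and put $w=\tr(Sv)\in m^\perp$. Applying (\ref{rankone}) twice shows
that $S'\otimes w\in K_m$ whenever $S'\in\g_m$ has rank one and
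$\tr(S'S)\ne0$. The rank one elements form a connected complex manifold
that spans $\g_m$, and the trace form on $\g_m$ is non-degenerate. So
these $S'$ are dense in that manifold and also span $\g_m$. Thus
$\tr(Sv)\in V_m$, and by linearity this holds for all $S\in\g_m$. In
other words,
\begin{equation}\label{color}
 v\in K_m\quad\Longrightarrow\quad\hat v\in\g_m\otimes V_m .
\end{equation}
If $V_m=0$ for all $m\neq0$ with $\g_m\ne0$, we are in case (ii). From
now on we assume that there is an $n$ with $\g_n\ne0$ and $V_n\ne0$.

\paragraph{Step 3: A discarded wave takes the others with it.}
Let $m$ form a generic pair with $n$. If $N=1$, assume also
$\theta(n,m)\notin\ZZ$. In (\ref{wave}) take $\epsilon\in V_n$, with
$S\neq0$ traceless if $N\ge2$ and $S=1$ if $N=1$. Then $Y_1=0$. The
component $Y_*$ of $Y_2$ with momentum zero is independent of time, and
the second order of (\ref{closed}) gives $\eta_1Y_*=0$. By (b),
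$Y_*=L(z,0)$ for some $z$. Comparing (\ref{key2}) with (\ref{key1}), we
find
\begin{equation*}
 B\,\cW_m\subset K_m,\qquad B=C_S-\ad_{m\cdot z}.
\end{equation*}
The operator $B$ maps $M_N$ into $\g_m$. Its two terms cannot cancel,
because $\ad_{m\cdot z}$ has trace zero as an operator on $M_N$, while
the trace of $C_S$ is
\begin{equation*}
 2N\tr S^2-2\cos(2\delta)(\tr S)^2>0 .
\end{equation*}
So there is a $T$ with $0\ne BT\in\g_m$, and $BT\otimes w\in K_m$ for
every $w\in m^\perp$. By (\ref{color}), $V_m=m^\perp$.

Now let $m\ne0$ be any momentum with $\g_m\neq0$. Choose $n'$ by (G) and
apply the argument twice, from $n$ to $n'$ and from $n'$ to $m$. We
conclude that $L$ vanishes on all internal waves.

\paragraph{Step 4: The constant modes.}
Here $N\ge2$. Constant data $(az,0)$ obey Gauss' law and have
$\xi=O(a^3)$. So the second order of (\ref{closed}) shows that
$\eta_2(L(z,0),L(z,0))$ lies in $\eta_1\cQ_0$. By (a), (b) and
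polarization,
\begin{equation}\label{static}
 \eta_1\eta_2(y,y')=0\qquad\hbox{for }y,y'\in\cQ_0\cap\ker\eta_1 .
\end{equation}
Consider (\ref{shift3}) with $S$ and $Z$ traceless. By Step 3, $Y_1=0$,
and again $\eta_1Y_*=0$. At momentum zero, (\ref{y2}) reads
\begin{equation*}
 \partial_t\langle y_2\rangle=\eta_1\langle y_2\rangle+\eta_2(Y_*,y_0).
\end{equation*}
If $y_0$ is independent of time, then (a) and (\ref{static}) imply
$\partial_t^2\langle y_2\rangle=0$.

For the first solution in (\ref{shift3}), $y_0=L(wZ,0)$ is independent
of time, and $\langle y_2\rangle$ equals $-t^2L(wZ',0)$ up to terms at
most linear in $t$. Hence $L(wZ',0)=0$. As $n$, $\epsilon$, $S$ and $Z$
vary, the admissible $w$ span $\RR^9$ and the $Z'$ span
$\mathfrak{sl}_N$. So $L(z,0)=0$ for all traceless $z$.

For the second solution we now have $y_0=L(twZ,wZ)=L(0,wZ)$, which is
again independent of time. Here $\langle y_2\rangle$ equals
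$-t^2L(0,wZ')$ up to terms at most linear in $t$. Hence $L(0,z)=0$ for
all traceless $z$ as well. We are in case (i), and Theorem \ref{main} is
proved.

\bigskip

If the new fields have a gauge symmetry, fixing it (to Coulomb gauge,
say) leaves the constant color rotations, and (\ref{closed}) might hold
only up to these. This does not change the result. Add to the right hand
side of (\ref{closed}) a term $\rho(\lambda(s))\Phi(s)$. Here
$\lambda(s)=O(s^2)$ is any translation invariant Hermitian matrix, and
$\rho$ is a momentum preserving action on the new fields with
$\rho(Z)L=iL\ad_Z$. By momentum conservation, the only effect on the
proof is a term $\rho(\lambda_*)y_0$ in (\ref{y2}), with $\lambda_*$
constant. In Step 1 it vanishes. In Step 3 it adds to $B$ another
commutator, of trace zero. In Step 4 it is annihilated by $\eta_1$, for
the second solution because $L(w[\lambda_*,Z],0)=0$.

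Theorem \ref{main} shows that the split of section 2 is essentially the
only one. Suppose a change of variables $(\Phi,\Phi')$ produces two sets
of fields that each obey (\ref{closed}), and that $(L,L')$ is an
isomorphism intertwining the linearized equations. Then (a) and (b) hold
for both, and $\cW_m=K_m\oplus K'_m$. If there are internal waves at
all, the sectors can be neither both of type (i) nor both of type (ii).
One of them carries all the internal modes, and the other consists of
center of mass modes only.

Two remarks conclude the note. The first concerns the Seiberg-Witten
map. Let $N\ge2$ and let $\theta$ be non-integral, so that there is an
$m\notin\Lambda$. By Theorem \ref{main},
\begin{equation*}
 \dim L\cW_m=0\qquad\hbox{or}\qquad\dim L\cW_m=8N^2 .
\end{equation*}
The trace has $8$ waves at this momentum and the traceless part has
$8(N^2-1)$. No non-linear completion of either is therefore a decoupled
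sector. This covers the Seiberg-Witten map, expanded in the fields and
exact in $\theta$ as in \cite{BBG}, with any translation covariant
choice of its ambiguities and with time derivatives eliminated by
(\ref{eom}). It also covers the Wilson line dressing of \cite{CD}. We do
not question the $SU(N)$ theories of \cite{JSSW,CD} as theories in their
own right. But where \cite{Helling} observed that an identification with
the internal dynamics would have to be non-local, we find that
non-locality does not help, as long as the map is translation covariant
and can be expanded in the fields. Our theorems are classical, and they
determine only the linear part of the new variables. The latter cannot
be avoided, since $\tilde s$ remains free when it is multiplied by any
function of the internal energy.

The second remark concerns the dependence on $\theta$. The lattice
$\Lambda$ jumps under arbitrarily small changes of $\theta$, but the
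modes that leave it remain almost free. Given $m\ne0$, let
$\ell\in\RR^d$ be a shortest vector with
$\ell\cdot n\equiv2\pi\theta(m,n)$ modulo $2\pi$ for all $n\in\Gamma$.
It vanishes exactly for $m\in\Lambda$. With
$\nabla_\mu=\partial_\mu+iA_\mu*$, consider the open Wilson line
\cite{IIKK,GHI} $W=e^{\ell\cdot\nabla}e_m$. Since
$e_m*f*e_{-m}=e^{\ell\cdot\partial}f$, we have
$W*f=e^{\ell\cdot\nabla}(f*e_m)$ for all $f$. This shows that $W$ is
unitary and transforms in the adjoint. Commuting with $\nabla_\mu$ gives
\begin{equation*}
 D_\mu W=i(m_\mu+G_\mu)*W,\qquad
 G_\mu=\int_0^1\!du\;e^{u\,\ell\cdot D}F_{\mu J}\ell_J,\qquad m_0=0 .
\end{equation*}
Put $\tau(f)=\frac1N\tr f_0$ and $\|f\|^2=\tau(f^\dagger*f)$. For a
transversal scalar $X$, define the gauge invariant amplitude
\begin{equation*}
 \alpha=\tau\big((X+i\dot X/|m|)*W\big).
\end{equation*}
Using $\ddot X=D_JD_JX$ and integrating by parts twice, we obtain
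\begin{equation*}
 \dot\alpha+i|m|\alpha=
 i\,\tau\Big(X*\Big(G_0-\frac{m_JG_J}{|m|}\Big)*W\Big)
 +\frac1{|m|}\,\tau\big(D^\mu X*G_\mu*W\big).
\end{equation*}
Let $H=\frac12\sum\|E_I\|^2+\frac14\sum\|F_{IJ}\|^2$ be the conserved
energy. Then $\sum_\mu\|D_\mu X\|^2\le2H$. As $e^{u\,\ell\cdot D}$
preserves the norm, also $\sum_\mu\|G_\mu\|^2\le2H|\ell|^2$. The
Cauchy-Schwarz inequality gives, for every smooth solution,
\begin{equation}
 \big|\dot\alpha+i|m|\alpha\big|\le
 2|\ell|\Big(\sqrt H\,\|X\|+\frac H{|m|}\Big),\qquad
 \|X(t)\|\le\|X(0)\|+\sqrt{2H}\,|t| .
\end{equation}
On the two-torus with $\theta=p/q+\varepsilon$, a fixed $m\in q\Gamma$
has $|\ell|=O(\varepsilon)$. At fixed $H$ and $\|X(0)\|$, the scalar
center of mass modes of \cite{Helling} thus stay close to a free
oscillation for times $t\ll|\varepsilon|^{-1/2}$. For irrational
$\theta$, Theorem \ref{free} shows that no correction to $\alpha$ of
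higher order in the fields makes this exact.

\end{document}
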